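\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.2cm,right=2.2cm,top=2.0cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}^\star}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hn}[2]{\|#1\|_{\mathcal{H}^{#2}}}

\title{A short proof of minimax optimality\\ for generative density estimation on an unknown manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

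\begin{abstract}
St\'ephanovitch (2025) showed that a distribution with a smooth density on an unknown $d$-dimensional submanifold can be estimated by a tractable generative model that has the regularity of the target and is minimax optimal, up to logarithmic factors, for all $\gamma$-H\"older Integral Probability Metrics (IPMs) with $\gamma\geq1$. We give a short self-contained proof of this theorem, using a variant of the estimator in which each chart must reproduce the nearby observations. Under this constraint every candidate measure is a small smooth deformation of a density on the true manifold, and both the regularity and the rates follow from that description. The logarithmic factors disappear except at $\gamma=d/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From glued charts to a deformation of the true manifold}

Suppose that we observe $n$ independent points from a $\beta$-H\"older density on an unknown closed submanifold of $\R^p$. \citet{S25} estimates their law by training several charts adversarially and gluing them together. The analysis has four main ingredients: smooth transport maps from the Gaussian, a proof that a small loss forces the charts to form a manifold, chaining over the generator class, and an interpolation inequality established in a separate paper \citep{S24}.

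We prove the main theorem of \citet{S25} without these ingredients. As in that work, the estimator:
\begin{itemize}
\item[(i)] is supported, with high probability, on a closed submanifold as smooth as the true one,
\item[(ii)] has on this submanifold a $\beta$-H\"older density bounded from below,
\item[(iii)] attains the minimax rates of all H\"older IPMs of order $\gamma\geq1$ at once,
\item[(iv)] solves an explicit adversarial problem of polynomial size and is cheap to sample from.
\end{itemize}

The idea is to use the fact that the observations lie exactly on the manifold. We require each chart to reproduce the nearby observations from their projections on a fixed plane. This linear constraint keeps every admissible chart uniformly close to a true one. If $F$ glues the admissible charts and $F^\star$ glues the true ones, then
\[
\Phi=\Id+F-F^\star
\]
is a diffeomorphism of $\R^p$ that agrees with $F$ on the true manifold. We show that every candidate measure is the image under $\Phi$ of a smooth density on the true manifold. This gives (i) and (ii) before any training takes place. It also reduces (iii) to comparing two densities on the same manifold, which takes one wavelet projection.

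The theorem we prove is the existence statement \citep[Theorem 1]{S25}, with guarantees at least as strong as those of its quantitative form \citep[Theorem 5]{S25}. Our estimator keeps the gluing map and the wavelet adversary of that paper. It differs in the constraint above, in using linear rather than learned inverse charts, and in parametrizing the latent densities directly. We make no claim about the unmodified estimator.

\subsection{Related works}

\subsubsection{Manifold reconstruction}
Gluing charts by composing local projections is due to \citet{FIKLN20}, who also select approximate tangent planes greedily, as we do. The form \eqref{eq:F} of the gluing map is taken from \citet{S25}. The bound on a smooth function that is small on a dense set (Proposition~\ref{prop:local}) is a sampling inequality in the sense of \citet{NWW05}; we include its proof.

\subsubsection{Minimax estimation on an unknown manifold}
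\begin{itemize}
\item \citet{D22} obtains the minimax Wasserstein rate, with no logarithmic loss when $d\geq3$, by kernel smoothing on local polynomial patches.
\item \citet{TY23a} determine the minimax rate for each fixed H\"older IPM. Fitting local encoder--decoder pairs to the observations, and learning a latent density in each chart, are ideas from that paper and from \citet{TY23b}.
\item \citet{SAL24} treat images of the torus. \citet{S24} obtains (i)--(iii) by minimizing the IPM of order $d/2$ over the whole model. We borrow from these works the plan of training against one smooth adversary and then interpolating, and the splitting of the error into a support term and a density term. Proposition~\ref{prop:W} is an easy relative of their interpolation inequalities.
\item Wavelet bounds on the empirical measure like the one in Section~\ref{app:star} are standard; see \citet{USP19} and \citet{NWB22}.
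\item More recently, \citet{FSLN26} and \citet{CS26} have given Wasserstein bounds for score-based models and for learned projections. We know of no later proof of the theorem considered here.
\end{itemize}

\section{Setting and main result}

\subsection{H\"older spaces, IPMs and notations}
Write $\eta>0$ as $k+\alpha$ with $k$ an integer and $\alpha\in(0,1]$. For a map $f$ on an open set, let
\[
\hn{f}{\eta}=\sum_{|\kappa|\leq k}\|\partial^\kappa f\|_\infty+\sum_{|\kappa|=k}\sup_{x\neq y}\frac{|\partial^\kappa f(x)-\partial^\kappa f(y)|}{|x-y|^\alpha},
\qquad \Hc^\eta_K=\{f:\hn{f}{\eta}\leq K\}.
\]
A function on a submanifold is in $\Hc^\eta_K$ if it is the restriction of a function in $\Hc^\eta_K(\R^p)$. In the model below, defining this class through charts would change only the constants, by a partition of unity. We write $\mu(f)=\int f\,d\mu$, and the H\"older IPM of order $\gamma$ is
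\[
d_\gamma(\mu,\nu)=\sup_{f\in\Hc^\gamma_1(\R^p)}|\mu(f)-\nu(f)|.
\]
Balls $B(x,t)$ are open, and $B_t$ is the ball of radius $t$ about the origin of $\R^d$. The push-forward of $\mu$ by $T$ is $T_\#\mu$, and $\mathrm{Jac}\,T=\det(\nabla T^\top\nabla T)^{1/2}$.

\subsection{Assumptions}
Fix integers $p>d\geq2$ and reals $\beta>1$, $K>1$. The model is that of \citet{S25}.

\begin{definition}[Manifold condition]\label{def:manifold}
A compact $d$-dimensional submanifold $\mathcal M\subset B(0,K)$ without boundary satisfies the $(\beta+1,K)$-manifold condition if the following holds at each $x\in\mathcal M$. The map $\phi_x$ sending $y\in\mathcal M\cap B(x,1/K)$ to the orthogonal projection of $y-x$ on the tangent space at $x$ is a diffeomorphism onto its image, and $\phi_x^{-1}\in\Hc^{\beta+1}_K$.
\end{definition}

\begin{definition}[Density condition]
A probability measure on $\mathcal M$ satisfies the $(\beta,K)$-density condition if it has a density, for the volume measure, that belongs to $\Hc^\beta_K$ and is at least $1/K$.
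\end{definition}

Let $\mathcal P_\beta(K)$ be the set of measures satisfying the $(\beta,K)$-density condition on some manifold that satisfies the $(\beta+1,K)$-manifold condition.

\begin{assumption}\label{ass}
The observations $X_1,\dots,X_n$ are independent with law $\mu^\star\in\mathcal P_\beta(K)$.
\end{assumption}

We write $\M$ and $f^\star$ for the support and density of $\mu^\star$, and $\mu_n$ for the empirical measure. The letters $c,C$ denote positive constants depending only on $(p,d,\beta,K)$, and $n$ is always larger than such a constant. We set
\[
h=n^{-\frac1{2\beta+d}},\qquad R_n(\gamma)=h^{\beta+\gamma}\vee n^{-1/2},\qquad\text{and note that}\quad n^{-1/2}=h^{\beta+d/2}\leq h^{\beta+1}.
\]

\subsection{Main result}
\begin{theorem}[Summary of Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}]\label{thm:informal}
There is a tractable generative estimator $\hat\mu$ that belongs to $\mathcal P_\beta(C)$ with probability at least $1-1/n$ and satisfies, for all $\gamma\geq1$,
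\[
\sup_{\mu^\star\in\mathcal P_\beta(K)}\E\,d_\gamma(\hat\mu,\mu^\star)\leq C\log(n)\,R_n(\gamma).
\]
For $\gamma\neq d/2$ the logarithm can be removed. For $K$ large enough, no estimator has a maximal risk of smaller order than $R_n(\gamma)$.
\end{theorem}

The word \emph{tractable} has the same meaning as in \citet{S25}: the estimator minimizes an explicit finite-sum loss over polynomially many wavelet coefficients. Section~\ref{sec:estimator} gives the counts. In both papers the loss is not convex, and neither proves that it can be minimized in polynomial time.

\section{Construction of the estimator}

\subsection{Properties of the data distribution}
Let $r\in(0,1/20)$ be a small constant, chosen in Section~\ref{app:charts}. Let $\Gamma:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,3r]$ and to $0$ on $[4r,\infty)$.

Select greedily a maximal $r$-separated subset $x_1,\dots,x_m$ of the sample; then $m\leq C$. For each $i$, run $d$ steps of the Gram--Schmidt process on those vectors $X_k-x_i$ that are shorter than $r$, taking at each step the vector farthest from the span already built. Let $Q_i$ be the resulting $p\times d$ matrix with orthonormal columns, and put
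\[
\pi_i(x)=Q_i^\top(x-x_i),\qquad\chi_i(x)=\Gamma(|x-x_i|).
\]
Let $\Ev$ be the event that every point of $\M$ is within $\varepsilon=n^{-1/(\beta+d)}$ of an observation. Note that $\varepsilon/h\to0$.

\begin{proposition}\label{prop:charts}
We have $\mathbb P(\Ev)\geq1-1/n$. On $\Ev$, the matrices $Q_i$ are well defined and the balls $B(x_i,2r)$ cover $\M$. Moreover there are $g_i^\star\in\Hc^{\beta+1}_C(\R^d,\R^p)$ and $a_i^\star\in\Hc^\beta_C(\R^d,\R)$, supported in $B_1$, such that:
\begin{itemize}
\item[(a)] on $B_{9r}$, the map $g_i^\star$ takes values in $\M$, $\pi_i\circ g_i^\star=\Id$ and $\|\nabla g_i^\star-Q_i\|\leq1/10$;
\item[(b)] on $\M\cap B(x_i,9r)$, we have $g_i^\star\circ\pi_i=\Id$;
\item[(c)] $\mu^\star=\sum_{i=1}^m(g_i^\star)_\#\big(\Gamma(|u|)e^{a_i^\star(u)}du\big)$.
\end{itemize}
\end{proposition}

Section~\ref{app:charts} contains the proof. The generator will imitate the representation (c). We often use that, by (a) and (b), $|g_i^\star(u)-x_i|\leq1.1|u|$ on $B_{9r}$.

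\subsection{Wavelet parametrization of the classes}
Fix compactly supported Daubechies wavelets with more than $\beta+d$ continuous derivatives. For $k\in\{d,p\}$ and $j\geq0$, let $\Psi_j^k$ be level $j$ of the tensor basis on $\R^k$, with the scaling functions included in level $0$. We normalize its elements as $\psi(2^j\cdot-z)$. They have supports of diameter at most $C2^{-j}$, and at most $C$ of them are nonzero at any point. Put
\[
c_\psi(f)=2^{jk}\int f\psi\quad(\psi\in\Psi_j^k),\qquad P_lf=\sum_{j\leq l}\sum_{\psi\in\Psi_j^k}c_\psi(f)\psi.
\]
We use the following standard estimates, for $1\leq\eta\leq\eta'\leq\beta+d$ (\citealp[Chapters 2 and 6]{M92}; \citealp[Sections 4.2--4.3]{GN16}).
\begin{itemize}
\item[(W1)] For $\psi\in\Psi_j^k$, both $|c_\psi(f)|$ and $\|f-P_jf\|_\infty$ are at most $C2^{-j\eta}\hn{f}{\eta}$.
\item[(W2)] $\hn{\sum_{\psi\in\Psi_j^k}c_\psi\psi}{\eta}\leq C2^{j\eta}\sup_\psi|c_\psi|$.
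\item[(W3)] If $\eta,\eta'$ are integers, then $\hn{P_jf}{\eta'}\leq C2^{j(\eta'-\eta)}\hn{f}{\eta}$. (Subtract a Taylor polynomial of $f$, which $P_j$ reproduces.)
\item[(W4)] If $\eta$ is not an integer and $|c_\psi|\leq2^{-j\eta}$ at every level $j$, then $\hn{\sum c_\psi\psi}{\eta}\leq C_\eta$.
\end{itemize}

\paragraph{Generator classes.}
Let $s=\beta\wedge d/2$, and let $J$ be the least integer with $2^{-Js}\leq n^{-1/2}$. Let $G=2^{-J}\mathbb Z^d$. For $\eta\in\{\beta,\beta+1\}$ and a constant $A$, let $\mathcal F^\eta$ consist of the functions
\[
f=\sum_{j\leq J}\ \sum_{\psi\in\Psi_j^d,\ \mathrm{supp}\,\psi\cap B_1\neq\emptyset}c_\psi\psi\qquad\text{with}\quad|c_\psi|\leq A2^{-j\eta}.
\]
When $\eta$ is an integer we also require $|\partial^\kappa f|\leq A$ on $G$ for $|\kappa|=\eta$.

\begin{lemma}\label{lem:class}
We have $\mathcal F^\eta\subset\Hc^\eta_{CA}$. For a large enough constant $A$, on $\Ev$, we have $P_Jg_i^\star\in(\mathcal F^{\beta+1})^p$ and $P_Ja_i^\star\in\mathcal F^\beta$.
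\end{lemma}
This is checked in Section~\ref{app:class}, and we fix such an $A$.

\paragraph{Discriminators.}
For a finite signed measure $\sigma$ on $\R^p$, define
\[
\Delta_j(\sigma)=\sum_{\psi\in\Psi_j^p}|\sigma(\psi)|,\qquad\|\sigma\|_*=\sup_{j\geq0}2^{-jd/2}\Delta_j(\sigma).
\]
Thus $\|\sigma\|_*$ is the supremum of $\sigma(D)$ over the discriminators $D=2^{-jd/2}\sum_{\psi\in\Psi_j^p}\pm\psi$. If $\sigma=\mu-\nu$ is a difference of probability measures and $f\in\Hc^1$, then (W1) and (W2) give
\begin{equation}\label{eq:Delta}
|\sigma(f)|\leq\sum_{j\geq0}\Delta_j(\sigma)\sup_{\psi\in\Psi_j^p}|c_\psi(f)|,\qquad\Delta_j(\sigma)\leq C\min\{1,\,2^jd_1(\mu,\nu)\}.
\end{equation}

\subsection{Adversarial manifold reconstruction}\label{sec:estimator}
Let $\Theta$ be the set of $\theta=(g_i,a_i)_{i\leq m}$, with $g_i\in(\mathcal F^{\beta+1})^p$ and $a_i\in\mathcal F^\beta$, such that
\begin{equation}\label{eq:fit}
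\text{every coordinate of }\ g_i(\pi_i(X_k))-X_k\ \text{ lies in }[-n^{-1/2},n^{-1/2}]\ \text{ whenever }|X_k-x_i|<6r.
\end{equation}
Given $\theta\in\Theta$, glue the charts with
\begin{equation}\label{eq:F}
F_i(x)=x+\chi_i(x)\big(g_i(\pi_i(x))-x\big),\qquad F=F_m\circ\dots\circ F_1,
\end{equation}
and define the probability measure
\[
\mu_\theta=\frac1{Z_\theta}\sum_{i=1}^m(F\circ g_i)_\#(\rho_i\,du),\qquad\rho_i(u)=\Gamma(|u|)e^{a_i(u)},\qquad Z_\theta=\sum_{i=1}^m\int\rho_i\in[c,C].
\]
Let $\tilde\mu_\theta$ be the discrete measure obtained by replacing $du$ with $2^{-Jd}\sum_{z\in G}\delta_z$, also in $Z_\theta$. The adversarial loss is
\[
L(\theta)=\max_{j\leq J}2^{-jd/2}\Delta_j(\tilde\mu_\theta-\mu_n).
\]
Our estimator is
\begin{equation}\label{eq:estimator}
\hat\mu=\mu_{\hat\theta},\qquad\text{for any measurable choice of }\hat\theta\in\Theta\text{ with }L(\hat\theta)\leq\min_\Theta L+n^{-1/2}.
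\end{equation}
If some $Q_i$ is undefined or $\Theta$ is empty, we set $\hat\mu=\delta_{X_1}$.

\paragraph{Cost of training and sampling.}
Let $N=2^{Jd}\asymp n\vee n^{d/(2\beta)}$. The set $\Theta$ is a polytope given by $O(N)$ linear inequalities in $O(N)$ coefficients. The measure $\tilde\mu_\theta$ has $O(N)$ atoms, so computing $L(\theta)$ takes $O(N\log n)$ wavelet evaluations. To sample from $\mu_\theta$:
\begin{enumerate}
\item Draw $i$ uniformly in $\{1,\dots,m\}$ and $u$ uniformly in $B_{4r}$.
\item Accept with probability $e^{-C}\rho_i(u)$, where $C$ bounds the $a_i$; otherwise start again.
\item Output $F(g_i(u))$.
\end{enumerate}
The sample is exact and costs $O(\log n)$ wavelet evaluations on average.

\section{Proof of the minimax optimality}
We first describe all the measures $\mu_\theta$, $\theta\in\Theta$. This part is deterministic on $\Ev$ and does not involve the loss. We then bound the error of $\hat\mu$ in $\|\cdot\|_*$ and in $d_1$, and deduce the other rates.

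\subsection{Regularity properties of the estimator}
\subsubsection{Local regularity}
\begin{proposition}\label{prop:local}
On $\Ev$, every $\theta\in\Theta$ satisfies $|g_i-g_i^\star|\leq Ch^{\beta+1}$ on $B_{5r}$ for all $i$.
\end{proposition}
The proof, in Section~\ref{app:local}, is a Taylor expansion at scale $h$.

\subsubsection{Global regularity}
\begin{proposition}\label{prop:global}
On $\Ev$, for every $\theta\in\Theta$, we can write $\mu_\theta=\Phi_\#\nu$, where $\nu$ satisfies the $(\beta,C)$-density condition on $\M$ and $\Phi$ is a diffeomorphism of $\R^p$ with
\[
\|\Phi-\Id\|_\infty\leq Ch^{\beta+1},\qquad\hn{\Phi-\Id}{\beta+1}\leq C.
\]
Moreover $\mu_\theta\in\mathcal P_\beta(C)$.
\end{proposition}
This is the central step, and it is proved in Section~\ref{app:global}. In particular the support of $\mu_\theta$ is diffeomorphic to $\M$.

\subsection{Statistical bounds}
\subsubsection{Well-posedness of the estimator}
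\begin{lemma}\label{lem:oracle}
On $\Ev$, the parameter $\theta^\star=(P_Jg_i^\star,P_Ja_i^\star)_{i\leq m}$ belongs to $\Theta$, and $\|\mu_{\theta^\star}-\mu^\star\|_*\leq Cn^{-1/2}$.
\end{lemma}
See Section~\ref{app:oracle}. Thus $\Theta$ is not empty on $\Ev$.

\subsubsection{Bias-variance trade-off}
\begin{proposition}\label{prop:star}
We have $\E\|\hat\mu-\mu^\star\|_*\leq Cn^{-1/2}$.
\end{proposition}
The proof is in Section~\ref{app:star}. Its only random quantity is $\|\mu_n-\mu^\star\|_*$, so the complexity of $\Theta$ plays no role. The next bound, proved in Section~\ref{app:W}, converts this estimate into one for $d_1$.

\begin{proposition}\label{prop:W}
Let $d\geq3$. On $\Ev$, every $\theta\in\Theta$ satisfies
\[
d_1(\mu_\theta,\mu^\star)\leq C\big(h^{\beta+1}+h^{1-d/2}\|\mu_\theta-\mu^\star\|_*\big).
\]
\end{proposition}

\subsubsection{Minimax bounds}
\begin{theorem}\label{thm:main}
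Under Assumption~\ref{ass} and for $n\geq C$, the estimator \eqref{eq:estimator} belongs to $\mathcal P_\beta(C)$ with probability at least $1-1/n$. For all $\gamma\geq1$,
\[
\E\,d_\gamma(\hat\mu,\mu^\star)\leq C\log(n)\Big(n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-1/2}\Big).
\]
If $\gamma\neq d/2$, the factor $C\log(n)$ can be replaced by a constant $C_\gamma$ that depends also on $\gamma$.
\end{theorem}
The proof is in Section~\ref{app:main}. In \citet[Theorem 5]{S25} the risk carries an unspecified power of $\log n$, and so does the regularity constant when $\beta$ is an integer. The matching lower bound is known \citep{TY23a}; Section~\ref{app:lower} recalls the usual argument.

\begin{proposition}\label{prop:lower}
If $K\geq K_0(p,d,\beta)$ and $\gamma\geq1$, every estimator $\bar\mu$ satisfies $\sup_{\mu^\star\in\mathcal P_\beta(K)}\E\,d_\gamma(\bar\mu,\mu^\star)\geq c_\gamma R_n(\gamma)$.
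\end{proposition}

\appendix

\section{Properties of the estimator}
We freely use that bounds in $\Hc^\eta$, $\eta\geq1$, pass to products and compositions. We also need two facts from calculus.
\begin{itemize}
\item[(C1)] \emph{Landau's inequality.} On a ball of fixed radius or on the whole space, $\|\nabla v\|_\infty\leq C\|v\|_\infty^{1/2}\hn{v}{2}^{1/2}$.
\item[(C2)] \emph{Inverse function theorem.} Let $S:B(u_0,t)\subset\R^k\to\R^k$, with $t\leq\infty$, satisfy $\hn{S-\Id}{\beta+1}\leq C$ and $\|\nabla S-I\|\leq1/2$. Then $S$ is a diffeomorphism onto an open set containing $B(S(u_0),t/2)$. Its inverse is $2$-Lipschitz, and $\hn{S^{-1}-\Id}{\beta+1}\leq C'$.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:charts}}\label{app:charts}
\textbf{Local graphs.} For $x\in\M$ and an orthonormal frame $Q$ of the tangent space at $x$, let $e(u)=\phi_x^{-1}(Qu)$. The domain of $e$ contains a ball $B_{r_0}$ of constant radius $r_0\leq1/K$. Indeed, if it contains $B_t$ with $t\leq c$, the bound on $\nabla e$ keeps $e(B_t)$ in the compact set $\M\cap\bar B(x,1/(2K))$. The domain, which is open, then contains $\bar B_t$ and hence a larger ball. Since $\beta>1$,
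\begin{equation}\label{eq:graph}
\|\nabla e(u)-Q\|\leq C|u|,\qquad|e(u)-x-Qu|\leq C|u|^2\qquad(u\in B_{r_0}).
\end{equation}
Each $y\in\M\cap B(x,r_0)$ equals $e(u)$ for some $|u|\leq|y-x|$.

The map $e$ is Lipschitz and does not decrease volume, so $\mu^\star(B(x,t))\geq ct^d$ for $t\leq1$. A packing argument then shows that
\begin{equation}\label{eq:cover}
\M\text{ is covered by }Ct^{-d}\text{ balls of radius }t\text{ centred on }\M\qquad(0<t\leq1).
\end{equation}
With $t=\varepsilon/2$ we get $\mathbb P(\Ev^c)\leq C\varepsilon^{-d}\exp(-cn\varepsilon^d)\leq1/n$. From now on we work on $\Ev$, with $\varepsilon\leq r^2$. By maximality of $\{x_i\}$, the balls $B(x_i,2r)$ cover $\M$.

\textbf{Charts.} Take $x=x_i$. Until $r$ is fixed, the constants do not depend on it. By \eqref{eq:graph}, each vector $X_k-x_i$ shorter than $r$ has normal component at most $Cr^2$. By \eqref{eq:graph} and $\Ev$, each tangent vector of length $r/2$ is within $Cr^2$ of one of these vectors.

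A subspace of dimension less than $d$ is orthogonal to some tangent vector of length $r/2$. So, for small $r$, each Gram--Schmidt step divides by a number at least $r/4$. By induction, the columns of $Q_i$ have normal components at most $Cr$. We may therefore choose the tangent frame $Q$ so that $\|Q-Q_i\|\leq Cr$.

The map $S=\pi_i\circ e$ now satisfies $S(0)=0$ and $\|\nabla S-I\|\leq Cr$ on $B_{26r}$. By (C2), $g=e\circ S^{-1}$ is defined on $B_{13r}$, is bounded in $\Hc^{\beta+1}$, and satisfies $\|\nabla g-Q_i\|\leq Cr$. Fix $r$ small enough for all of the above and for $Cr\leq1/10$. Then $g_i^\star(u)=\Gamma(|u|/3)g(u)$ satisfies (a). A point of $\M\cap B(x_i,9r)$ is $e(u)$ with $|u|<9r$, and its projection $S(u)$ lies in $B_{9r}$. This gives (b).

\textbf{Densities.} Let $q_i\in\Hc^\beta_C(\R^d)$ be nonnegative, supported in $B_{5r}$, and at least $c$ on $B_{2r}$. By (a), (b) and the area formula, the measure $\sum_i(g_i^\star)_\#(q_i\,du)$ has on $\M$ the density
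\begin{equation}\label{eq:density}
x\mapsto\sum_{i=1}^m\Gamma(|x-x_i|/2)\,\frac{q_i}{\mathrm{Jac}\,g_i^\star}(\pi_i(x)).
\end{equation}
This function is in $\Hc^\beta_C$. It is at least $c$ on $\M$, because the balls $B(x_i,2r)$ cover $\M$.

Let $f_0$ be the density obtained with $q_i(u)=\Gamma(|u|)$. Put $a_i^\star(u)=\Gamma(|u|/2)\log(f^\star/f_0)(g_i^\star(u))$ on $B_{9r}$, and $a_i^\star=0$ elsewhere. Then $a_i^\star\in\Hc^\beta_C$, and the right side of (c) has density $(f^\star/f_0)f_0=f^\star$. \qed

Below we use the smooth functions $w_i=\chi_i\prod_{l<i}(1-\chi_l)$. They are nonnegative, vanish outside $B(x_i,4r)$, and sum to $1$ on $\M$.

\subsection{Proof of Lemma~\ref{lem:class}}\label{app:class}
If $\eta$ is not an integer, the inclusion is (W4). If it is, sum (W2) over the levels. The derivatives of $f\in\mathcal F^\eta$ of order less than $\eta$ are bounded by $CA$, and those of order $\eta+1$ by $CA2^J$. Hence those of order $\eta$ are within $CA$ of their value at the nearest point of $G$, and so are bounded by $CA$. The second claim follows from (W1), (W3) and Proposition~\ref{prop:charts}, whose constants do not depend on $A$. \qed

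\subsection{Proof of Proposition~\ref{prop:local}}\label{app:local}
Let $v=g_i-g_i^\star\in\Hc^{\beta+1}_C$. By \eqref{eq:fit} and Proposition~\ref{prop:charts}(b), we have $|v|\leq Cn^{-1/2}\leq Ch^{\beta+1}$ at the points $\pi_i(X_k)$ with $|X_k-x_i|<6r$. Every $u\in B_{5r+h}$ is within $\varepsilon$ of such a point: take $X_k$ within $\varepsilon$ of $g_i^\star(u)$.

Fix $u_0\in B_{5r}$. Let $q$ be the Taylor polynomial of $v$ at $u_0$ of degree $\lceil\beta\rceil$, so that $|v-q|\leq Ch^{\beta+1}$ on $B(u_0,2h)$. Put $\Lambda=\sup_{B(u_0,h)}|q|$. By scaling and the equivalence of norms on polynomials of bounded degree, $\|\nabla q\|\leq C\Lambda/h$ on $B(u_0,2h)$. Comparing each point of $B(u_0,h)$ with a point $\pi_i(X_k)$ within $\varepsilon$ of it gives
\[
\Lambda\leq Ch^{\beta+1}+C\Lambda\varepsilon/h.
\]
Since $\varepsilon/h\to0$, we conclude that $|v(u_0)|\leq\Lambda\leq Ch^{\beta+1}$. \qed

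\subsection{Proof of Proposition~\ref{prop:global}}\label{app:global}
\textbf{The diffeomorphism.} Let $H_j=F_j\circ\dots\circ F_1$, with $H_0=\Id$. Define $F_i^\star$, $H_j^\star$ and $F^\star$ in the same way from the true charts $g_i^\star$. By Proposition~\ref{prop:charts}(b), all these starred maps fix $\M$ pointwise.

Suppose that $|g_i-g_i^\star|\leq\delta$ on $B_{5r}$ for all $i$. The maps $F_i-\Id$ and $F_i^\star-\Id$ are in $\Hc^{\beta+1}_C$, and $\|F_i-F_i^\star\|_\infty\leq\delta$. By induction on $j\leq m$, the maps $H_j-\Id$ and $H_j^\star-\Id$ are in $\Hc^{\beta+1}_C$, and $\|H_j-H_j^\star\|_\infty\leq C\delta$. In particular,
\begin{equation}\label{eq:stable}
|H_j(x)-z|\leq C(\delta+|x-z|)\qquad(x\in\R^p,\ z\in\M).
\end{equation}
By Proposition~\ref{prop:local} we may take $\delta=Ch^{\beta+1}$, which tends to $0$. The map
\[
\Phi=\Id+F-F^\star
\]
then satisfies the two stated bounds and equals $F$ on $\M$. By (C1), $\|\nabla\Phi-I\|\leq1/20$. By (C2), $\Phi$ is a diffeomorphism of $\R^p$.

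The same two facts have the following consequence, which we use twice.
\begin{itemize}
\item[($*$)] If $S\in\Hc^{\beta+1}_C(B_{5r},\R^d)$ and $|S-\Id|\leq C\delta$, then $\|\nabla S-I\|\leq1/2$ and $S$ is a diffeomorphism onto its image with inverse in $\Hc^{\beta+1}_C$. Each point of $B_{4r}$ has a preimage within $C\delta$ of it.
\end{itemize}

\textbf{Gluing sends nearby points into $\Phi(\M)$.} Let $z\in\M$ and $|x-z|\leq\delta$. We claim that $F(x)=F(z')$ for some $z'\in\M$.

Choose $j$ with $|z-x_j|<2r$. By \eqref{eq:stable}, the map $\pi_j\circ H_{j-1}\circ g_j^\star$ satisfies the hypothesis of ($*$), and the point $\pi_j(H_{j-1}(x))$ is within $C\delta$ of $\pi_j(z)$. Let $u$ be the preimage of this point, and let $z'=g_j^\star(u)\in\M$. Then
\[
\pi_j(H_{j-1}(z'))=\pi_j(H_{j-1}(x)),\qquad|z'-z|\leq C\delta.
\]
By \eqref{eq:stable}, both $H_{j-1}(x)$ and $H_{j-1}(z')$ lie in $B(x_j,3r)$, where $F_j=g_j\circ\pi_j$. Hence $H_j(x)=H_j(z')$, and so $F(x)=F(z')$.

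\textbf{The measure $\nu$.} For $u\in B_{5r}$, apply the claim to $x=g_i(u)$ and $z=g_i^\star(u)$. It shows that $\Phi^{-1}(F(g_i(u)))$ belongs to $\M$. By \eqref{eq:stable}, this point is within $C\delta$ of $g_i^\star(u)$. Proposition~\ref{prop:charts}(b) therefore gives, on $B_{5r}$,
\[
F\circ g_i=\Phi\circ g_i^\star\circ S_i,\qquad\text{where}\quad S_i=\pi_i\circ\Phi^{-1}\circ F\circ g_i,
\]
and $S_i$ satisfies the hypothesis of ($*$). Thus $\mu_\theta=\Phi_\#\nu$ with
\[
\nu=\sum_{i=1}^m(g_i^\star)_\#(q_i\,du),\qquad q_i=\frac{\rho_i}{Z_\theta\det\nabla S_i}\circ S_i^{-1}.
\]
Extended by zero, $q_i$ is in $\Hc^\beta_C(\R^d)$ and is supported in $S_i(\bar B_{4r})\subset B_{5r}$. It is at least $c$ on $B_{2r}$, because $B_{2r}\subset S_i(B_{3r})$. By \eqref{eq:density}, $\nu$ satisfies the $(\beta,C)$-density condition.

\textbf{Membership of the model.} The set $\mathcal M=\Phi(\M)$ is a compact submanifold without boundary, contained in $B(0,K+1)$. Let $y=\Phi(x)\in\mathcal M$, choose $i$ with $|x-x_i|<2r$, and put $T=\Phi\circ g_i^\star$. Since $\Phi^{-1}$ is $2$-Lipschitz, $T(B_{3r})$ contains $\mathcal M\cap B(y,r/2)$. Also $\|\nabla T-Q_i\|\leq1/5$ on $B_{3r}$.

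Let $V=\nabla T(\pi_i(x))$ and $V^+=(V^\top V)^{-1}V^\top$. Then $\|V^+\|\leq5/4$, and $VV^+$ is the orthogonal projection on the tangent space of $\mathcal M$ at $y$. On $B_{3r}$, the map $S=V^+(T-y)$ satisfies $\|\nabla S-I\|\leq\frac54\cdot\frac25=\frac12$, and $\phi_y\circ T=VS$. By (C2), $\phi_y$ is a diffeomorphism with inverse $T\circ S^{-1}\circ V^+\in\Hc^{\beta+1}_C$. This is the manifold condition.

Finally, if $f_\nu$ is the density of $\nu$, the density of $\Phi_\#\nu$ on $\mathcal M$ is
\[
\Big(f_\nu\sum_{i=1}^mw_i\,\frac{\mathrm{Jac}\,g_i^\star}{\mathrm{Jac}(\Phi\circ g_i^\star)}\circ\pi_i\Big)\circ\Phi^{-1}.
\]
It is in $\Hc^\beta_C$ and is at least $c$ on $\mathcal M$. \qed

\section{Proofs of the statistical results}

\subsection{Proof of Lemma~\ref{lem:oracle}}\label{app:oracle}
By (W1) and $2^{-J\beta}\leq n^{-1/2}$,
\[
\|P_Jg_i^\star-g_i^\star\|_\infty\leq C2^{-J}n^{-1/2}\leq n^{-1/2},\qquad\|P_Ja_i^\star-a_i^\star\|_\infty\leq Cn^{-1/2}.
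\]
With Proposition~\ref{prop:charts}(b) and Lemma~\ref{lem:class}, this shows that $\theta^\star\in\Theta$. For this parameter, \eqref{eq:stable} with $\delta=n^{-1/2}$ gives $|F\circ g_i-g_i^\star|\leq Cn^{-1/2}$ on $B_{5r}$. Also $|\rho_i-\Gamma(|\cdot|)e^{a_i^\star}|\leq Cn^{-1/2}$, and so $|Z_{\theta^\star}-1|\leq Cn^{-1/2}$. Comparing with Proposition~\ref{prop:charts}(c) yields $d_1(\mu_{\theta^\star},\mu^\star)\leq Cn^{-1/2}$. Since $d\geq2$, the result follows from \eqref{eq:Delta}. \qed

\subsection{Proof of Proposition~\ref{prop:star}}\label{app:star}
\textbf{The empirical measure.} Let $Y_j=\Delta_j(\mu_n-\mu^\star)$. By \eqref{eq:cover}, at most $C2^{jd}$ elements of $\Psi_j^p$ have support meeting $\M$. Since $\sum_{\psi\in\Psi_j^p}\psi^2\leq C$, the Cauchy--Schwarz inequality gives
\[
\E Y_j\leq n^{-1/2}\sum_{\psi\in\Psi_j^p}\mu^\star(\psi^2)^{1/2}\leq C2^{jd/2}n^{-1/2}.
\]
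Changing one observation changes $Y_j$ by at most $C/n$. So $\mathrm{Var}\,Y_j\leq n(C/n)^2$ by the inequality of \citet{ES81}. Therefore
\begin{equation}\label{eq:emp}
\E\|\mu_n-\mu^\star\|_*\leq\sup_j2^{-jd/2}\E Y_j+\sum_j2^{-jd/2}\E|Y_j-\E Y_j|\leq Cn^{-1/2}.
\end{equation}

\textbf{The grid.} Let $v\in\Hc^s_C(\R^d)$ be supported in $B_1$, and write $s=k+\alpha$ with $\alpha\in(0,1]$. The function
\[
W(t)=2^{-Jd}\sum_{z\in G}v(z+t)-\int v
\]
is $G$-periodic, has mean zero and is in $\Hc^s_C$. Each of its derivatives of order at most $k$ has mean zero, and so vanishes somewhere in each cell. Those of order $k$ are thus $O(2^{-J\alpha})$, and each lower order gains a factor $2^{-J}$. Hence $|W(0)|\leq C2^{-Js}\leq Cn^{-1/2}$.

Every discriminator $D$ is in $\Hc^s_C$, by (W2) and $s\leq d/2$. Applying the last bound to $v=\rho_i\cdot(D\circ F\circ g_i)$ and to $v=\rho_i$ gives $\|\tilde\mu_\theta-\mu_\theta\|_*\leq Cn^{-1/2}$ for all $\theta\in\Theta$.

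\textbf{Conclusion.} By \eqref{eq:Delta}, the levels $j>J$ omitted from $L$ contribute at most $C2^{-Jd/2}\leq Cn^{-1/2}$. So, for all $\theta\in\Theta$,
\[
\big|L(\theta)-\|\mu_\theta-\mu^\star\|_*\big|\leq\|\mu_n-\mu^\star\|_*+Cn^{-1/2}.
\]
On $\Ev$, comparing $\hat\theta$ with $\theta^\star$ and using Lemma~\ref{lem:oracle} gives $\|\hat\mu-\mu^\star\|_*\leq2\|\mu_n-\mu^\star\|_*+Cn^{-1/2}$. On $\Ev^c$, which has probability at most $1/n$, the left side is at most $C$. Now apply \eqref{eq:emp}. \qed

\subsection{Proof of Proposition~\ref{prop:W}}\label{app:W}
Write $\mu_\theta=\Phi_\#\nu$ as in Proposition~\ref{prop:global}, and choose $l$ with $2^{-l}\leq h<2^{1-l}$. Given $f\in\Hc^1_1(\R^p)$, smooth it in the true charts:
\[
f_i=f\circ g_i^\star\in\Hc^1_C(\R^d),\qquad\bar f=\sum_{i=1}^mw_i\cdot(P_lf_i)\circ\pi_i.
\]
By (W3), $\hn{\bar f}{1}\leq C$ and $\hn{\bar f}{d}\leq Ch^{1-d}$. We split
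\[
(\mu_\theta-\mu^\star)(f)=(\mu_\theta-\mu^\star)(\bar f)+(\Phi_\#\nu-\nu)(f-\bar f)+(\nu-\mu^\star)(f-\bar f).
\]
By \eqref{eq:Delta}, (W1) and $d\geq3$, the first term is at most
\[
C\|\mu_\theta-\mu^\star\|_*\sum_j2^{jd/2}\min\{2^{-j},\,2^{-jd}h^{1-d}\}\leq Ch^{1-d/2}\|\mu_\theta-\mu^\star\|_*.
\]
The second term is at most $C\|\Phi-\Id\|_\infty\leq Ch^{\beta+1}$, because $f-\bar f$ is $C$-Lipschitz.

For the third term, note that $f-\bar f=\sum_iw_i\cdot(f_i-P_lf_i)\circ\pi_i$ on $\M$. The measure $(\pi_i)_\#(w_i(\nu-\mu^\star))$ has a Lebesgue density $v_i$ supported in $\bar B_{4r}$. On $B_{9r}$ it equals $\big((w_i(f_\nu-f^\star))\circ g_i^\star\big)\,\mathrm{Jac}\,g_i^\star$, so $v_i\in\Hc^\beta_C(\R^d)$. By orthogonality of the wavelets, the third term equals
\[
\sum_{i=1}^m\int(f_i-P_lf_i)\,v_i=\sum_{i=1}^m\int(f_i-P_lf_i)(v_i-P_lv_i).
\]
The last integrands are supported in $B_C$, and by (W1) they are bounded by $Ch\cdot h^\beta$. \qed

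\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
The regularity statement follows from Proposition~\ref{prop:charts}, Lemma~\ref{lem:oracle} and Proposition~\ref{prop:global}.

For $d\geq3$, Propositions~\ref{prop:star} and~\ref{prop:W}, with $d_1\leq2$ on $\Ev^c$, give
\begin{equation}\label{eq:d1}
\E\,d_1(\hat\mu,\mu^\star)\leq C\big(h^{\beta+1}+h^{1-d/2}n^{-1/2}+n^{-1}\big)\leq Ch^{\beta+1}.
\end{equation}
By Proposition~\ref{prop:star}, \eqref{eq:d1} and \eqref{eq:Delta},
\[
\E\,\Delta_j(\hat\mu-\mu^\star)\leq C\min\{2^{jd/2}n^{-1/2},\ 2^jh^{\beta+1},\ 1\}.
\]
This also holds for $d=2$, where the first two entries of the minimum coincide.

We may assume $\gamma\leq d$, since $\Hc^\gamma_1\subset\Hc^d_C$ and $R_n(\gamma)=R_n(d)$ for $\gamma>d$. Then (W1) and \eqref{eq:Delta} give
\begin{equation}\label{eq:sum}
\E\,d_\gamma(\hat\mu,\mu^\star)\leq C\sum_{j\geq0}\min\big\{h^{\beta+\gamma}(2^jh)^{d/2-\gamma},\ h^{\beta+\gamma}(2^jh)^{1-\gamma},\ 2^{-j}\big\}.
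\end{equation}
If $\gamma\leq d/2$, use the first entry when $2^jh\leq1$ and the second otherwise. If $\gamma>d/2$, use the first entry, which equals $n^{-1/2}2^{-j(\gamma-d/2)}$. In both cases each term is at most $R_n(\gamma)$. By the third entry, the terms with $2^j>n$ sum to at most $2/n$. Hence \eqref{eq:sum} is at most $C\log(n)R_n(\gamma)$.

If $\gamma\notin\{1,d/2\}$, the same bounds form geometric series, whose sum is at most $C_\gamma R_n(\gamma)$. The remaining case $\gamma=1\neq d/2$ is \eqref{eq:d1}. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
Let $\mu_0$ be the uniform law on a unit $d$-sphere centred at $0\in\R^p$. For $K\geq K_0$, every probability measure $(1+v)\mu_0$ with $\hn{v}{\beta}\leq1/2$ belongs to $\mathcal P_\beta(K)$. Fix a smooth radial function $\zeta$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$.

For $t\in\{h,1\}$, choose $M\asymp t^{-d}$ points $z_k$ on the sphere that are $3t$-separated, and unit tangent vectors $e_k$ at these points. Put $b_k(x)=t^{-1}\langle x-z_k,e_k\rangle\,\zeta((x-z_k)/t)$. These functions have disjoint supports, $\mu_0(b_k)=0$ by symmetry, and $\mu_0(b_k^2)\asymp t^d$. With $a=c(nt^d)^{-1/2}\leq ct^\beta$ and $c$ small, the measures
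\[
\mu_\omega=\Big(1+a\sum_k\omega_kb_k\Big)\mu_0,\qquad\omega\in\{-1,1\}^M,
\]
belong to $\mathcal P_\beta(K)$.

Testing against $c_\gamma t^\gamma\sum_k(\omega_k-\omega_k')b_k\in\Hc^\gamma_1$ shows that $d_\gamma(\mu_\omega,\mu_{\omega'})$ is at least $\lambda=c_\gamma at^{\gamma+d}$ times the Hamming distance between $\omega$ and $\omega'$. For neighbouring $\omega,\omega'$, we have $\chi^2(\mu_\omega,\mu_{\omega'})\leq Ca^2t^d\leq1/n$. Under these two conditions, Assouad's lemma \citep[Theorem 2.12]{T09} bounds the maximal risk from below by $c\lambda M\geq c_\gamma n^{-1/2}t^{\gamma-d/2}$. This is $c_\gamma h^{\beta+\gamma}$ for $t=h$ and $c_\gamma n^{-1/2}$ for $t=1$. \qed

\end{document}
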